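\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Mc}{\mathrm{Mc}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\oFr}{\overline{\mathrm{Fr}}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}

\title{Finiteness properties of automorphism groups of free-by-cyclic groups: a short proof}
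\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrew, Guerch, Horbez and Wade recently showed that the McCool groups of a free-by-cyclic group, and their fibre-preserving subgroups, are of type VF. As a consequence, so are all centralisers of elements of $\Out(F)$ and $\Aut(F)$. We give a shorter proof of the full theorem. It runs by induction on the rank of the fibre, with a tree obtained from the cyclic JSJ decomposition. Up to virtually polycyclic quotients, acting trivially on a subgroup becomes a condition that can be checked at each vertex of this tree separately.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A group is \emph{of type F} if it has a finite classifying space, and \emph{of type VF} if one of its finite-index subgroups does. These properties pass neither to subgroups nor to automorphism groups, so they have to be established afresh for each natural family. Let $F$ be a free group of finite rank. Until recently, even finite generation was open for centralisers in $\Out(F)$, and for automorphism groups of \emph{free-by-cyclic groups} $F\rtimes\ZZ$. Andrew, Guerch, Horbez and Wade settled both questions.

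\begin{thm}[\cite{AGHW}]\label{thm:centralisers}
The centraliser of an element of $\Out(F)$ is of type VF. So is the centraliser of an element of $\Aut(F)$.
\end{thm}

\begin{thm}[\cite{AGHW}]\label{thm:aut}
If $M$ is free-by-cyclic, then $\Out(M)$ and $\Aut(M)$ are of type VF.
\end{thm}

Both follow from Theorem~\ref{thm:main} below. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Some history}

Let $\Phi\in\Out(F)$ and $M=F\rtimes_\Phi\ZZ$. Earlier results are divided according to the growth of $\Phi$.

\paragraph*{1 -- Finite order.} Type VF is due to Culler--Vogtmann \cite{CV} for $\Out(F)$, and to Krsti\'c--Vogtmann \cite{KrV} for centralisers of finite subgroups. Bestvina--Feighn--Handel \cite{BFH} proved a version relative to subgroups of $F$. Levitt \cite{LevGBS} treated $\Out(M)$.

\paragraph*{2 -- Polynomial growth.} Building on work of Cohen--Lustig \cite{CL}, centralisers were shown to be of type VF for Dehn twists by Rodenhausen--Wade \cite{RW}, for unipotent automorphisms by Rodenhausen \cite{Rod}, and for linear growth by Andrew--Martino \cite{AM2}. In the last case $\Out(M)$ was known to be finitely generated \cite{AM1}.

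\paragraph*{3 -- Exponential growth.} Here $M$ is relatively hyperbolic \cite{GauL,DL,Gho}. The work of Guirardel--Levitt \cite{GLsplit} then describes $\Out(M)$ in terms of McCool groups of the parabolic subgroups.

\subsection{From centralisers to McCool groups: main theorem}

Let $\calh$ be a family of subgroups of $M$. The \emph{McCool group} $\Out(M,\calh^{(t)})$ consists of the outer classes of those automorphisms that agree on each $H\in\calh$ with some inner automorphism of $M$. It depends only on the conjugacy classes of the members of $\calh$. Its subgroup preserving $F$ is written $\Out(M,F,\calh^{(t)})$.

\begin{thm}[{\cite[Theorem~1.4]{AGHW}}]\label{thm:main}
Let $M=F\rtimes\ZZ$ be free-by-cyclic, and let $\calh$ be a finite family of finitely generated subgroups. Both $\Out(M,\calh^{(t)})$ and $\Out(M,F,\calh^{(t)})$ are of type VF.
\end{thm}

\subsection{Invariant trees and proof strategy}

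As in \cite{AGHW}, the finite-order case rests on \cite{BFH}, and relative hyperbolicity together with \cite{GLsplit} reduces exponential growth to polynomial growth. The difficulty lies in polynomial growth, where we argue differently. We use the following tree.

\begin{thm}\label{thm:tree}
Suppose that $\Phi$ grows polynomially and has infinite order. Then $M$ has an $\Aut(M)$-invariant acylindrical splitting such that:
\begin{itemize}
\item each vertex group $M_v$ is free-by-cyclic with fibre $F\cap M_v$, and either has finite-order monodromy or has a fibre of smaller rank than $F$;
\item each edge group $M_e$ is finitely generated and virtually abelian, and the stabiliser of $e$ in $\Aut(M)$ has virtually cyclic image in $\Out(M_e)$.
\end{itemize}
\end{thm}

\textbf{Step 1: the tree} (Section~\ref{sec:tree}). We start from the tree of cylinders of the cyclic JSJ decomposition of $M$, blow up its vertices by induction, and collapse the edges whose groups are too large. A comparable tree is built in \cite[Section~6]{AGHW} from limiting trees and Macura's theorem on degrees of growth. We need neither.

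\textbf{Step 2: framings} (Section~\ref{sec:framings}). A framing of an outer automorphism assigns to each edge, equivariantly, a representative fixing that edge. If the framing is constant on a suitable finite subtree, then the outer automorphism acts trivially on $H$. The converse holds up to virtually polycyclic quotients. Since constancy can be tested at each vertex, we arrive directly at McCool groups of the vertex groups. This replaces the transverse covering, the d\'evissage and the extension lemmas of \cite[Sections~7, 8 and~10]{AGHW}, and it treats the two groups of Theorem~\ref{thm:main} together. The induction only needs type VF for the vertex groups, so the finite-order case no longer has to be proved uniformly in $\calh$.

\textbf{Step 3: torsion among twists} (Section~\ref{sec:twists}). Torsion is removed in \cite{AGHW} using the recent theorem that $\Out(M)$ is residually finite \cite{DHKT}. An elementary argument with finite $p$-quotients of $F$ suffices.

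\paragraph*{Sources of the ideas.} The deductions of Section~\ref{sec:centralisers} follow \cite{AM2,AGHW}. Central transvections are split off in Section~\ref{sec:periodic} as in \cite{LevGBS,AM1,AGHW}. Mutanguha \cite{Mut} studies $M$ through its cyclic JSJ hierarchy, and Lemmas~\ref{lem:splitting} and~\ref{lem:BH} are known facts discussed there. The tree of cylinders of a $\Phi$-invariant free splitting was used by Guirardel--Horbez \cite{GH}, and Kudlinska--Valiunas \cite{KuV} proved its acylindricity. Framings are a coordinate-free form of automorphisms of graphs of groups \cite{BJ,Lev}. The use of these to describe stabilisers, up to abelian pieces coming from edge groups, goes back to \cite{CL,RW,Rod}. Our Whitehead graphs are the local trace of the transverse covering of \cite{AGHW}, and our maps $d_{H,f}$ are a variant of the comparison homomorphisms of that paper. The action on a product of trees in Lemma~\ref{lem:twists} is also taken from \cite{AGHW}.

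\paragraph*{Organisation of the paper.} Section~\ref{sec:background} contains background. Section~\ref{sec:centralisers} derives Theorems~\ref{thm:centralisers} and~\ref{thm:aut} from Theorem~\ref{thm:main}, and Section~\ref{sec:periodic} handles finite-order monodromy. The three steps occupy Sections~\ref{sec:tree}--\ref{sec:twists}. They are assembled in Section~\ref{sec:conclusion}.

\section{General background}\label{sec:background}

We write $\ad_g$ for the map $x\mapsto gxg^{-1}$. Cyclic groups may be trivial.

\subsection{Free-by-cyclic groups}

A free-by-cyclic group $M$ comes with a non-zero homomorphism $\chi\colon M\to\ZZ$ whose kernel $F$, the \emph{fibre}, is free of finite rank. Choose $s$ with $M=F\rtimes\langle s\rangle$, let $\varphi=\ad_s|_F$, and let $\Phi\in\Out(F)$ be its class, the \emph{monodromy}. The group $M$ is of type F and has Euler characteristic zero. We allow $F$ to be cyclic, in which case $M$ is $\ZZ$, $\ZZ^2$ or the Klein bottle group. A subgroup $K\le M$ is \emph{fibred} if $K\not\le F$ and $K\cap F$ is finitely generated. It is then free-by-cyclic with respect to $\chi|_K$.

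Call $M$ \emph{periodic} if $\Phi$ has finite order. This holds if and only if $Z(M)\ne1$, and if and only if $Z(M)\not\le F$. Non-periodic groups have non-abelian fibre. Call $M$ \emph{polynomial} if every conjugacy class of $F$ grows at most polynomially under $\Phi$. This property passes to fibred subgroups $K$, because conjugacy lengths in $K\cap F$ and in $F$ are comparable.

\begin{lemma}\label{lem:centraliser}
For every non-trivial subgroup $L\le M$, the centraliser $C_F(L)$ is finitely generated.
\end{lemma}

\begin{proof}
If $L\cap F\neq1$, then $C_F(L)$ is cyclic. Otherwise $L$ is cyclic, and $C_F(L)$ is the fixed subgroup of an automorphism of $F$. This is finitely generated by Gersten's theorem \cite{Ger}.
\end{proof}

\subsection{Splittings}

A \emph{splitting} is a minimal action without inversions on a simplicial tree that is not a point. It is \emph{cyclic} if its edge stabilisers are. It is \emph{acylindrical} if the fixed sets of non-trivial elements have uniformly bounded diameter.

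\begin{lemma}\label{lem:splitting}
Suppose that $F$ is non-abelian, and let $T$ be a splitting of $M$.
\begin{enumerate}
\item If $T$ is acylindrical, or if all the groups $F\cap M_e$ are cyclic, then $T/F$ is finite and no edge stabiliser lies in $F$. In particular $M$ is one-ended.
\item If all the groups $F\cap M_e$ are cyclic, then all vertex and edge stabilisers are fibred.
\item If $T$ is cyclic, then each $F\cap M_v$ has smaller rank than $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all cases $F$ acts non-trivially. Being normal, it has no fixed point and its minimal subtree is $T$. So $T/F$ is finite. The $M$-orbit of an edge $e$ consists of $[\chi(M):\chi(M_e)]$ orbits of $F$, whence $\chi(M_e)\ne0$. This proves (1). A splitting of a finitely generated group with finitely generated edge groups has finitely generated vertex groups, which gives (2). If $M_e$ is cyclic, then $F\cap M_e=1$ by (1). So in (3), each $F\cap M_v$ is a proper free factor of $F$.
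\end{proof}

\begin{lemma}\label{lem:BH}
If $M$ is polynomial and $F$ is non-abelian, then $M$ has a cyclic splitting.
\end{lemma}

\begin{proof}
Represent $\Phi$ by a relative train track map $f$ on a graph without valence-one vertices \cite{BH}. No stratum grows exponentially and $f$ is onto, so the transition matrix of the top stratum is a permutation matrix. In the universal cover, collapse all edges of the lower strata. This gives a splitting of $F$ with trivial edge stabilisers. A lift of $f$ induces on it a $\varphi$-equivariant simplicial map which is bijective on edges, hence an automorphism. So the action extends to $M$, with edge stabilisers meeting $F$ trivially. Subdivide to remove inversions.
\end{proof}

\subsection{Groups of type VF}

Type F passes to finite-index subgroups and to extensions. Type VF passes to quotients by finite normal subgroups. Suppose that a group acts cocompactly on a contractible CW-complex, and that each cell stabiliser is of type F and fixes its cell pointwise. Then the group is of type F \cite[Theorem~7.3.4]{Geo}.

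\begin{lemma}\label{lem:VF}
Let $1\to K\to G\to Q\to1$ be exact, with $Q$ of type VF. Each of the following conditions implies that $G$ is of type VF:
\begin{enumerate}
\item some finite-index subgroup of $G$ meets $K$ in a group of type F;
\item $K$ is finitely generated and virtually free, and $G$ is residually finite;
\item $K$ is of type VF and $Q$ is virtually polycyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), shrink the subgroup so that its image in $Q$ is also of type F. In (2), $K$ has finitely many conjugacy classes of non-trivial torsion elements. A finite-index normal subgroup of $G$ avoiding them meets $K$ in a free group of finite rank, so (1) applies. In (3), $K$ is finitely generated, so it has a characteristic finite-index subgroup $K_0$ of type F. The group $G/K_0$ is virtually polycyclic, hence of type VF, and (1) applies with $K_0$ in place of $K$.
\end{proof}

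\subsection{A common notation for the two McCool groups}

Let $\lambda$ be either $0$ or $\chi$. Let $K\le M$, and let $\calh$ be a finite family of subgroups of $K$. Define
\[
\Aut_\lambda(K,\calh)=\left\{\alpha\in\Aut(K)\ \middle|\
\begin{array}{l}\lambda\circ\alpha=\lambda\text{ on }K,\text{ and for each }H\in\calh\\
\text{there is }g\in K\cap\ker\lambda\text{ with }\alpha|_H=\ad_g|_H\end{array}\right\},
\]
and let $\Mc_\lambda(K,\calh)$ be the image of this group in $\Out(K)$. These groups do not change when a member of $\calh$ is conjugated in $K$, or when trivial members are discarded. Note that $\Mc_0(M,\calh)=\Out(M,\calh^{(t)})$. We shall prove that every free-by-cyclic group $M$ has the following property.
\begin{itemize}
\item[$(\star)$] For $\lambda\in\{0,\chi\}$ and every finite family $\calh$ of finitely generated subgroups, $\Mc_\lambda(M,\calh)$ is of type VF.
\end{itemize}
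By the next lemma, this implies Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:fibre}
If $\Mc_\chi(M,\calh)$ is of type VF, then so is $\Out(M,F,\calh^{(t)})$.
\end{lemma}

\begin{proof}
The tuples $(\alpha,(g_H)_{H\in\calh})$ with $\alpha\in\Aut(M)$, $g_H\in M$, $\chi\alpha=\chi$ and $\alpha|_H=\ad_{g_H}|_H$ form a group, with product $(\alpha\alpha',(\alpha(g'_H)g_H))$. This group maps onto a subgroup of index at most two in $\Out(M,F,\calh^{(t)})$. It also maps to $\ZZ^\calh$ by $(\chi(g_H))$, and the kernel of this second map has image $\Mc_\chi(M,\calh)$ in $\Out(M)$. Apply Lemma~\ref{lem:VF}(3).
\end{proof}

\section{Centralisers and automorphism groups}\label{sec:centralisers}

Let $C(\Phi)$ be the centraliser of $\Phi$ in $\Out(F)$, and let $\Aut_\chi(M)$ be the stabiliser of $\chi$ in $\Aut(M)$.

\begin{lemma}\label{lem:restriction}
If $F$ is non-abelian, restriction to $F$ is an isomorphism from $\Aut_\chi(M)$ to the preimage of $C(\Phi)$ in $\Aut(F)$. It takes $\Inn(M)$ to the preimage of $\langle\Phi\rangle$.
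\end{lemma}

\begin{proof}
An automorphism $\psi$ of $F$ extends to $M$ by $s\mapsto us$, with $u\in F$, exactly when $\psi\varphi=\ad_u\varphi\psi$. Such a $u$ exists if and only if the class of $\psi$ commutes with $\Phi$. It is unique because $Z(F)=1$. The last assertion is clear.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:centralisers} and~\ref{thm:aut} using Theorem~\ref{thm:main}]
For Theorem~\ref{thm:centralisers} we may assume that $F$ is non-abelian. The centraliser of $\varphi$ in $\Aut(F)$ is the group of automorphisms of $M$ that preserve $F$ and fix $s$. With Lemma~\ref{lem:restriction}, we obtain exact sequences
\begin{gather*}
1\to\langle\Phi\rangle\to C(\Phi)\to\Aut_\chi(M)/\Inn(M)\to1,\\
1\to C_M(s)/Z(M)\to C_{\Aut(F)}(\varphi)\to\Out(M,F,\{\langle s\rangle\}^{(t)})\to1,\\
1\to M/Z(M)\to\Aut(M)\to\Out(M)\to1.
\end{gather*}
The quotients are of type VF by Theorem~\ref{thm:main}; the first has index at most two in $\Out(M,F,\emptyset^{(t)})$. The group $C_M(s)=C_F(s)\times\langle s\rangle$ is of type F by Lemma~\ref{lem:centraliser}. So the kernels are of type F if $Z(M)=1$, and are finitely generated and virtually free otherwise. The middle groups are residually finite \cite{Gro,Bau}. Apply Lemma~\ref{lem:VF}(1) or~(2).
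\end{proof}

\section{Finite-order monodromy}\label{sec:periodic}

\begin{thm}[{Bestvina--Feighn--Handel \cite[Theorem~2.4(3)]{BFH}}]\label{thm:BFH}
If $\Phi\in\Out(F)$ has finite order and $\calh$ is a finite family of finitely generated subgroups of $F$, then $C(\Phi)\cap\Out(F,\calh^{(t)})$ is of type VF.
\end{thm}

\begin{prop}\label{prop:periodic}
Periodic free-by-cyclic groups satisfy $(\star)$.
\end{prop}

\begin{proof}
Suppose first that $F$ is cyclic. Then $\Out(M)$ is finite unless $M=\ZZ^2$. In that case $\Mc_\lambda(M,\calh)$ either equals $\mathrm{GL}_2(\ZZ)$, or fixes a non-zero vector or covector and is virtually cyclic. So assume that $F$ is non-abelian. Then $Z(M)=\langle z\rangle$ with $m:=\chi(z)>0$.

\smallskip
\textbf{The case $\lambda=\chi$.} Every element of $\Aut_\chi(M)$ fixes $z$, so we may assume that each $H\in\calh$ contains $z$. Then $H'=H\cap F$ embeds with finite index in $H/\langle z\rangle$, so it is finitely generated. Let $\calh'$ be the family of these groups $H'$. By Lemma~\ref{lem:restriction} and Theorem~\ref{thm:BFH}, the group
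\[\Aut_\chi(M,\calh')/\ad(F)\simeq C(\Phi)\cap\Out(F,\calh'^{(t)})\]
is of type VF. So is $\Mc_\chi(M,\calh')$, which is its quotient by a subgroup of the finite group $\langle\Phi\rangle$.

It remains to show that $\Aut_\chi(M,\calh)$ has finite index in $\Aut_\chi(M,\calh')$. The latter group acts on the set of $F$-conjugacy classes of homomorphisms $H\to M$, and it suffices to see that the class of the inclusion has a finite orbit. Each class in this orbit contains a map $\alpha|_H$ with $\alpha\in\Aut_\chi(M)$ and $\alpha|_{H'}=\id$.

Write $H=H'\rtimes\langle t\rangle$, and choose $k\ge1$ with $t^k\in H'\langle z\rangle$. The group $C=C_F(H')$ is cyclic or equal to $F$. It is normalised by $t$ and centralised by $t^k$. Since $\alpha(t)$ and $t$ act in the same way on $H'$, we have $\alpha(t)\in Ct$. Moreover $\alpha(t)^k=t^k$. Now $Ct$ injects into the group $(C\rtimes\langle t\rangle)/\langle t^k\rangle$, where $\alpha(t)$ has finite order. This group contains $C$ with finite index, so its torsion elements fall into finitely many $C$-conjugacy classes. Hence there are finitely many possibilities for $\alpha|_H$ up to conjugation by $C$.

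\smallskip
\textbf{The case $\lambda=0$.} Let $\Gamma$ be the finite-index subgroup of $\Out(M,\calh^{(t)})$ that fixes $z$ and fixes $\chi$ modulo $m$. Let $\Delta$ be the finitely generated free abelian group of homomorphisms $\delta\colon M\to\ZZ$ that vanish on $z$ and on all members of $\calh$. The $\Gamma$-orbit of $\chi$ lies in $\chi+m\Delta$.

For $\delta\in\Delta$, the automorphism $\theta_\delta(g)=gz^{\delta(g)}$ represents an element of $\Gamma$. We have $\chi\theta_\delta=\chi+m\delta$, and $\alpha^{-1}\theta_\delta\alpha=\theta_{\delta\alpha}$ whenever $[\alpha]\in\Gamma$. Thus $\Delta$ embeds as a normal subgroup of $\Gamma$ acting simply transitively on the orbit of $\chi$, and $\Gamma=\Delta\rtimes\Stab_\Gamma(\chi)$. The second factor has index at most two in $\Out(M,F,\calh^{(t)})$. It is of type VF by the first case and Lemma~\ref{lem:fibre}, and therefore so is $\Gamma$.
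\end{proof}

\section{An invariant tree from the cyclic JSJ decomposition}\label{sec:tree}

In this section $M$ is polynomial and not periodic, and we identify $M$ with $\Inn(M)$.

\subsection{Commensurators}

For $z\ne1$, let $[z]$ be the commensurability class of $\langle z\rangle$, and let $\Comm(z)$ be the stabiliser of $[z]$ in $M$.

\begin{lemma}\label{lem:comm}
\begin{enumerate}
\item A fibred subgroup $K$ is periodic if and only if $K\le\Comm(z)$ for some $z\in K\setminus F$.
\item If $y,z\notin F$ and $[y]\ne[z]$, then $F\cap\Comm(y)\cap\Comm(z)$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\notin F$ and $gz^ag^{-1}=z^b$, then applying $\chi$ gives $a=b$. So every finitely generated subgroup of $\Comm(z)$ centralises a non-trivial power of $z$, and (1) follows. In (2), any two elements of the intersection centralise non-trivial powers $y^a$ and $z^b$, which we may choose with $\chi(y^a)=\chi(z^b)$. They then centralise $y^az^{-b}\in F\setminus\{1\}$, so they commute.
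\end{proof}

\subsection{The tree of cylinders}

\begin{defn}
An acylindrical splitting of $M$ is \emph{admissible} if it extends to an action of $\Aut(M)$ without inversions, in which the stabiliser of each edge $e$ preserves $[z]$ for some $z\in M_e\setminus\{1\}$.
\end{defn}

Admissibility is preserved by collapsing an $\Aut(M)$-invariant proper subset of the edges.

\begin{lemma}\label{lem:cylinders}
There is an admissible splitting $T_c$, with an $\Aut(M)$-invariant bipartition $V_0\sqcup V_1$ of its vertices, such that:
\begin{enumerate}
\item if $v\in V_0$, then $M_v$ is fibred, with fibre of smaller rank than $F$;
\item if $e$ is an edge at $w\in V_1$, then $M_w=\Comm(z)$ for some $z\in M_e\setminus F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being finitely presented, $M$ has a JSJ tree $S$ over cyclic subgroups, and the family of subgroups elliptic in $S$ is $\Aut(M)$-invariant. As $M$ is torsion free and one-ended, each vertex group of $S$ is either elliptic in every cyclic splitting or the fundamental group of a compact surface (Rips--Sela \cite{RS}; see \cite[Sections~2 and~6]{GLjsj}). The group $M$ is not of the first kind, by Lemma~\ref{lem:BH}. It is not of the second kind, since it has Euler characteristic zero and is not virtually abelian. So $S$ is not a point, and Lemma~\ref{lem:splitting} applies to it.

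Let $T_c$ be the tree of cylinders of $S$ \cite[Section~4]{GLcyl}. Recall that a \emph{cylinder} is the subtree formed by all edges whose stabilisers lie in a given class $[z]$. The set $V_1$ consists of the cylinders, $V_0$ consists of the vertices of $S$ lying in at least two cylinders, and adjacency is containment. The tree $T_c$ is minimal. If we record $v\in V_0$ by its stabiliser and a cylinder by its class, then $T_c$ depends only on the family of elliptic subgroups of $S$ \cite[Section~4.2]{GLcyl}. So $\Aut(M)$ acts on $T_c$, preserving the bipartition.

Lemma~\ref{lem:splitting} gives (1). If $e$ joins $v$ to the cylinder $w$, let $z$ generate the stabiliser of an edge of $w$ at $v$. Then $z\in M_e\setminus F$, and the stabiliser of $w$ in $\Aut(M)$ is that of $[z]$. This gives (2) and the condition on edges in the definition of admissibility. The tree $T_c$ is not a point, since $M\ne\Comm(z)$ for all $z\notin F$ by Lemma~\ref{lem:comm}(1).

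Finally, suppose that $g\ne1$ fixes distinct vertices $v,v'\in V_0$. All edges of $S$ between them have stabiliser in $[g]$, so $v$ and $v'$ lie in a common cylinder. Hence the fixed set of $g$ in $T_c$ has diameter at most $4$.
\end{proof}

\subsection{Making the edge groups small}

\begin{prop}\label{prop:tree}
There is an admissible splitting of $M$ in which either
\begin{enumerate}
\item[(a)] all edge groups are cyclic, or
\item[(b)] all edge groups are virtually abelian and all vertex groups have non-trivial centre.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the rank of $F$. If some admissible splitting has a cyclic edge group, then collapsing the edges with non-cyclic group gives (a). Assume that this does not happen.

\smallskip
\textbf{Blowing up.} Take a representative $v$ of each $\Aut(M)$-orbit in $V_0$ for which $Z(M_v)=1$. By induction, $M_v$ has an admissible splitting $T_v$ satisfying (a) or (b). The stabiliser of $v$ in $\Aut(M)$ acts on $T_v$ through $\Aut(M_v)$.

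Let $e$ be an edge of $T_c$ at $v$, and take $z\ne1$ with $z\in M_e\le\Comm(z)$. If $z$ were hyperbolic in $T_v$, then $M_e$ would act on its axis, faithfully by acylindricity. Being torsion free, $M_e$ would be cyclic, which we have excluded. So $z$ is elliptic. The points fixed by some non-trivial power of $z$ then form a bounded $M_e$-invariant subtree, so $M_e$ is elliptic. The stabiliser of $e$ in $\Aut(M)$ preserves the bounded fixed set of $M_e$, and therefore fixes a vertex of $T_v$.

Replace $v$ by $T_v$ and attach each $e$ at such a vertex, $\Aut(M)$-equivariantly. The resulting tree $\widehat T$ is minimal for $M$, as $T_c$ and the $T_v$ are minimal. A segment fixed by some $g\ne1$ contains at most four edges of $T_c$, and meets each inserted tree in a segment of bounded length. So $\widehat T$ is acylindrical. The condition on edges is inherited from $T_c$ and the $T_v$, so $\widehat T$ is admissible.

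By our assumption $\widehat T$ has no cyclic edge group. Hence the inserted trees satisfy (b), and their vertex groups are fibred (Lemma~\ref{lem:splitting}) and periodic. Together with Lemma~\ref{lem:cylinders}, this shows that for every vertex $x$ of $\widehat T$ there is $z_x\in M_x\setminus F$ with $M_x\le\Comm(z_x)$.

\smallskip
\textbf{Collapsing.} Collapse the edges $e$ of $\widehat T$ for which $M_e$ is not virtually abelian, that is, for which $F\cap M_e$ is not cyclic. By Lemma~\ref{lem:comm}(2), the class $[z_x]$ is uniquely determined at each end of such an edge, and is the same at both ends. So the stabiliser $K$ of a maximal collapsed subtree again satisfies $K\le\Comm(z)$ for some $z\in K\setminus F$. By Lemma~\ref{lem:comm}(1) we have $K\ne M$, so some edge survives and we obtain an admissible splitting. Its vertex groups are fibred by Lemma~\ref{lem:splitting}, hence periodic by Lemma~\ref{lem:comm}(1). Thus (b) holds.
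\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take the splitting of Proposition~\ref{prop:tree}. Lemma~\ref{lem:splitting} gives the statement on vertex groups, and shows that each $M_e$ is $\ZZ$, $\ZZ^2$ or the Klein bottle group. Only $\ZZ^2$ has an infinite outer automorphism group. In that case the stabiliser of $e$ preserves a rational line, by admissibility, so its image in $\mathrm{GL}_2(\ZZ)$ is virtually cyclic.
\end{proof}

\section{Framings}\label{sec:framings}

\subsection{The setting}\label{sec:setting}

Let $M$ be a non-periodic free-by-cyclic group, let $\lambda\in\{0,\chi\}$, and put $N=\ker\lambda$, so that $F\le N$. Let $\calh$ be a finite family of non-trivial finitely generated subgroups. Let $T$ be an acylindrical splitting of $M$ with finitely generated edge groups. Edges are unoriented, and $E_v$ denotes the set of edges at a vertex $v$. Fix sets $V$ and $E$ of representatives for the $M$-orbits of vertices and of edges.

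The action is faithful and minimal and $T$ is not a line, so $M$ has trivial centraliser in $\Aut(T)$. We may therefore identify the group of automorphisms of $M$ that preserve $T$ with the normaliser of $M$ in $\Aut(T)$. Thus $\alpha(g)=\alpha g\alpha^{-1}$. Let $x$ be a vertex or an edge. If an outer automorphism preserves $T$ and acts trivially on $T/M$, then it has a representative fixing $x$. Restricting this representative defines a homomorphism $\rho_x$ with values in $\Out(M_x)$. We make two assumptions.
\begin{enumerate}
\item[(T1)] A finite-index subgroup $\Gamma$ of $\Out(M,\calh^{(t)})$ preserves $T$ and acts trivially on $T/M$, and $\rho_e(\Gamma)$ is virtually polycyclic for every edge $e$.
\item[(T2)] Either all edge groups are virtually abelian, or all members of $\calh$ are elliptic.
\end{enumerate}

Let $A$ be the group of all elements of $\Aut_\lambda(M,\calh)$ that preserve $T$ and each $N$-orbit of oriented edges. It has finite index in $\Aut_\lambda(M,\calh)$, by (T1) and Lemma~\ref{lem:splitting}(1). It contains $N$ and acts without inversions. For $g\in M$ and $\alpha\in A$ we have $g\alpha g^{-1}=g\alpha(g)^{-1}\alpha\in N\alpha$. By definition,
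\begin{equation}\label{eq:cosets}
A=N\,\Stab_A(e)=N\,C_A(H)\qquad\text{for every edge $e$ and every $H\in\calh$.}
\end{equation}

If $H\in\calh$ is elliptic, then $C_A(H)$ preserves its bounded fixed set. So $H$ and $C_A(H)$ fix a common vertex $v_H$. After conjugating $H$, we may assume that $v_H\in V$. Let $\calh_v$ be the family of those $H$ with $v_H=v$.

Let $\calh^\infty$ be the family of non-elliptic members of $\calh$. For $H\in\calh^\infty$, choose an edge $e_H$ on the axis of a hyperbolic element of $H$. Let $\tau_H$ be the finite subtree spanned by $e_H$ and its images under a finite generating set of $H$.

\begin{defn}
A \emph{framing} is a family $(\alpha_e)$ of elements of a single coset of $N$ in $A$, indexed by the edges of $T$, such that:
\begin{enumerate}
\item $\alpha_e$ fixes $e$, and $\alpha_{ge}=g\alpha_eg^{-1}$ for all $g\in M$;
\item for each $H\in\calh^\infty$, the map $e\mapsto\alpha_e$ is constant on the edges of $\tau_H$.
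\end{enumerate}
Framings form a group $\Fr$ under edgewise multiplication. Its image in $\Out(M)$ is denoted by $\oFr$.
\end{defn}

Condition (1) forces $\alpha_e$ to centralise $M_e$. Conditions (1) and (2) force $\alpha_{e_H}$ to centralise $H$, since $\alpha_{e_H}=\alpha_{he_H}=h\alpha_{e_H}h^{-1}$ for each chosen generator $h$.

\subsection{Reduction to framings}

\begin{prop}\label{prop:reduction}
If $\oFr$ is of type VF, then so is $\Mc_\lambda(M,\calh)$.
\end{prop}

\begin{proof}
For $e\in E$ and $H\in\calh^\infty$, put
\[A_e=C_A(M_e)\cap\Stab_A(e),\qquad A_H=C_A(H)\cap\Stab_A(e_H).\]
The group $C_A(H)$ acts by translations on the axis chosen above, with kernel $A_H$. By \eqref{eq:cosets}, $NA_H$ is normal in $A$ with cyclic quotient. Similarly $NA_e$ is normal in $A$, and the quotient is the image of $\Stab_A(e)$ in $\Aut(M_e)$ modulo $\ad(N\cap M_e)$. This quotient maps onto $\rho_e(A)$ with cyclic kernel, because $M_e/(N\cap M_e)$ is cyclic. So it is virtually polycyclic by (T1). Let $A'$ be the intersection of the groups $NA_e$ and $NA_H$. Then $A/A'$ is virtually polycyclic.

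Let $B$ be the subgroup of $\prod_{e\in E}A_e\times\prod_{H\in\calh^\infty}A_H$ formed by the tuples $((\alpha_e),(\alpha_H))$ whose entries all lie in one coset of $N$. It maps onto $A'/N$. As $\alpha_e$ centralises $M_e$, the rule $\alpha_{ge}=g\alpha_eg^{-1}$ defines $\alpha_f$ for every edge $f$ of $T$. As $\alpha_H$ centralises $H$ and fixes $e_H$, it fixes $\tau_H$ pointwise. So for each edge $f$ of $\tau_H$ there is a map
\[d_{H,f}\colon B\to M_f,\qquad ((\alpha_e),(\alpha_H))\mapsto\alpha_H\alpha_f^{-1}.\]
It is a homomorphism, because $\alpha_f$ centralises $M_f$. The common kernel of these finitely many homomorphisms is exactly $\Fr$, and by (T2) their targets are finitely generated and virtually abelian.

Thus $\oFr$ is normal in the image of $A'$ in $\Out(M)$, which is normal in the image of $A$, and both quotients are virtually polycyclic. Apply Lemma~\ref{lem:VF}(3) twice.
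\end{proof}

\subsection{Building framings vertex by vertex}

For $v\in V$, let $\Wh_v$ be the \emph{Whitehead graph} at $v$. Its vertex set is $E_v$, and two distinct elements of $E_v$ are joined if both lie in some translate $g\tau_H$, with $g\in M$ and $H\in\calh^\infty$. The group $M_v$ acts cocompactly on $\Wh_v$. Choose one component from each orbit, and let $\call_v$ be the finite family of their stabilisers in $M_v$. Each $L\in\call_v$ acts cocompactly on a connected graph whose vertex stabilisers are edge groups of $T$. So $L$ is finitely generated, and contains $M_e$ for some $e\in E_v$.

Let $D_v$ be the set of pairs $(u,\beta)$, where $\beta\in\Aut(M_v)$ and $u\colon E_v\to M_v$ is constant on the components of $\Wh_v$, such that
\begin{equation}\label{eq:D}
u(ge)=g\,u(e)\,\beta(g)^{-1},\qquad u(e)u(f)^{-1}\in N,\qquad \ad_{u(e)}\beta\in\Aut_\lambda(M_v,\calh_v)
\end{equation}
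for all $g\in M_v$ and $e,f\in E_v$. It is a subgroup of $M_v^{E_v}\rtimes\Aut(M_v)$, the product being $(u,\beta)(u',\beta')=(u\,\beta(u'),\beta\beta')$.

\begin{lemma}\label{lem:gluing}
There is a surjective homomorphism $\prod_{v\in V}D_v\to\Fr$ with the following property. If an element has coordinate $(u,\beta)$ at $v$, then its image $(\alpha_e)$ satisfies
\[\alpha_e\alpha_f^{-1}=u(e)u(f)^{-1}\quad\text{and}\quad\alpha_e|_{M_v}=\ad_{u(e)}\beta\qquad\text{for all }e,f\in E_v.\]
\end{lemma}

\begin{proof}
\textbf{Construction.} Let $d\in\prod D_v$. For $v\in V$ and $e,f\in E_v$, put $c(e,f)=u(e)u(f)^{-1}\in N\cap M_v$. For edges in $E_v$ and $g\in M_v$, we have
\begin{equation}\label{eq:cocycle}
c(e,f)\,c(f,f')=c(e,f'),\qquad c(ge,gf)=g\,c(e,f)\,g^{-1}.
\end{equation}
The second identity lets us extend $c$ to all pairs of edges sharing a vertex. Since $T$ is a tree, multiplying along edge paths then gives the unique extension to all pairs of edges that satisfies the first identity. By uniqueness it satisfies the second for all $g\in M$.

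Define $\alpha_e\colon T\to T$ to be the map that agrees with $c(e,f)$ on each edge $f$. This is consistent at vertices, since $c(f,f')$ fixes the vertex shared by adjacent edges $f$ and $f'$. The map $\alpha_e$ is the identity on $e$, and \eqref{eq:cocycle} gives
\begin{equation}\label{eq:alpha}
\alpha_e=c(e,f)\,\alpha_f,\qquad\alpha_{ge}=g\alpha_eg^{-1},\qquad\text{hence}\qquad\alpha_e\,g=c(e,ge)\,g\,\alpha_e.
\end{equation}
For $e\in E_v$ and $g\in M_v$, the last identity reads $\alpha_e\,g=u(e)\beta(g)u(e)^{-1}\,\alpha_e$.

\smallskip
\textbf{Multiplicativity.} Let $d''=dd'$, and use primes for the associated objects. For $e,f\in E_v$,
\[\alpha_e\alpha'_e=c(e,f)\,\alpha_f\,c'(e,f)\,\alpha'_f=u(e)\,\beta(c'(e,f))\,u(f)^{-1}\,\alpha_f\alpha'_f=c''(e,f)\,\alpha_f\alpha'_f.\]
By equivariance and \eqref{eq:cocycle}, the two outer terms agree for all edges $e,f$. Restricting to $f$ shows that $\alpha_e\alpha'_e=\alpha''_e$. Taking $d'=d^{-1}$, we see that $\alpha_e$ is an automorphism of $T$, and by \eqref{eq:alpha} it normalises $M$.

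\smallskip
\textbf{The result is a framing.} Condition (1) has been checked. Condition (2) holds because $c(e,f)=1$ for adjacent edges of $\tau_H$. Since $c$ takes values in $N$, the $\alpha_e$ lie in one coset of $N$, preserve $\lambda$, and preserve each $N$-orbit of oriented edges. They act on each $H\in\calh$ as conjugation by an element of $N$: this follows from \eqref{eq:D} if $H$ is elliptic, and otherwise from the fact that $\alpha_{e_H}$ centralises $H$. So $\alpha_e\in A$.

\smallskip
\textbf{Surjectivity.} Let $(\alpha_e)$ be a framing. For $v\in V$, choose $e_0\in E_v$, and put $\beta=\alpha_{e_0}|_{M_v}$ and $u(e)=\alpha_e\alpha_{e_0}^{-1}\in N\cap M_v$. The function $u$ is constant on the components of $\Wh_v$, and the first two conditions of \eqref{eq:D} are immediate. For the third, let $H\in\calh_v$, and choose $n\in N$ with $n^{-1}\alpha_e\in C_A(H)$. Both $\alpha_e$ and $C_A(H)$ fix $v$, so $n\in M_v$, as required. For these data we have $c(e,f)=\alpha_e\alpha_f^{-1}$, so the construction returns the given framing.
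\end{proof}

\begin{prop}\label{prop:sequence}
The maps $\rho_v$ give an exact sequence
\[1\to W\to\oFr\to\prod_{v\in V}\Mc_\lambda(M_v,\calh_v\cup\call_v)\to1.\]
Let $C_1,\dots,C_r$ list the groups $C_{M_v}(L)$ for $v\in V$ and $L\in\call_v$. Then $W\simeq\widetilde W/K$, where $K$ is solvable and $\prod_i(C_i\cap F)\le\widetilde W\le\prod_iC_i$.
\end{prop}

\begin{proof}
For $L\in\call_v$, let $X_L$ be the corresponding component of $\Wh_v$, and let $\beta\in\Aut(M_v)$. A function $u$ that is constant on components and satisfies the first condition of \eqref{eq:D} is determined by its values $u_L$ on the $X_L$. The only constraint on these values is that $\ad_{u_L}\beta$ be the identity on $L$. It follows that the image of $D_v$ in $\Out(M_v)$ is $\Mc_\lambda(M_v,\calh_v\cup\call_v)$. The exact sequence now comes from Lemma~\ref{lem:gluing}.

Let $\widetilde W\le\prod D_v$ be the subgroup where every $\beta$ is the identity. The values $u_L$ embed it in $\prod C_i$, and its image contains $\prod(C_i\cap F)$ because $F\le N$. The group $W$ is the image of the subgroup where every $\beta$ is inner. For $b\in M_v$, the pair formed by the constant function $b^{-1}$ and $\ad_b$ lies in $D_v$ and gives the trivial framing. So $\widetilde W$ maps onto $W$.

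If an element of $\widetilde W$ gives the trivial framing, then each $u$ is constant, with value in $Z(M_v)$. If a framing is trivial in $\Out(M)$, then each $\alpha_e$ lies in $Z(M_e)$. Thus $\widetilde W\to\Fr$ and $\Fr\to\oFr$ have abelian kernels, and the kernel $K$ of their composite is solvable.
\end{proof}

\section{Twists}\label{sec:twists}

We keep the setting of Section~\ref{sec:setting}. The elements of $W$ are twists in the sense of \cite{Lev}. To apply Lemma~\ref{lem:VF}(1), we need a finite-index subgroup of $\Out(M)$ that avoids their torsion.

\subsection{Avoiding torsion of a given prime order}

We use three classical facts about $F$. An automorphism that preserves every conjugacy class is inner \cite{Gro}. For each prime $p$, non-conjugate elements remain non-conjugate in some finite $p$-quotient \cite[Proposition~I.4.8]{LS}. The kernel of the action of $\Out(F)$ on $H_1(F;\ZZ/3)$ is torsion free \cite{BT}.

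\begin{lemma}\label{lem:torsion}
For every prime $p$, some finite-index subgroup of $\Out(M)$ has no element of order $p$.
\end{lemma}

\begin{proof}
Let $k$ and $\ell$ be the orders of $\Phi$ on $H_1(F;\ZZ/3)$ and $H_1(F;\ZZ/p)$ respectively, and let $q$ be the largest power of $p$ dividing $k$. Since $\Phi^{\ell q}\ne1$, the first two facts give a characteristic finite $p$-quotient $P$ of $F$ such that $\Phi^{\ell q}$ is non-trivial in $\Out(P)$. The order of $\Phi^\ell$ in $\Out(P)$ is a power of $p$, because $\Phi^\ell$ acts trivially on the Frattini quotient of $P$. So this order is divisible by $pq$. Let $F_0$ be the kernel of $F\to P\times H_1(F;\ZZ/3)$. The order of $\Phi$ in $\Out(F/F_0)$ is divisible by $k$ and by $pq$, hence by $pk$.

Choose a characteristic finite-index subgroup $M_0$ of $M$ inside $F_0\rtimes\langle s\rangle$. Consider the finite-index subgroup of $\Out(M)$ that is trivial in $\Out(M/M_0)$ and acts trivially on $H^1(M;\ZZ)\otimes\ZZ/3$. Let $[\alpha]$ belong to it, with $[\alpha]^p=1$.

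By Minkowski's lemma $\alpha$ acts trivially on $H^1(M;\ZZ)$, so it fixes $\chi$. Choose the representative $\alpha$ to induce the identity on $M/M_0$, and hence on $F/F_0$. Its image $\Psi\in C(\Phi)$ satisfies $\Psi^p=\Phi^j$ for some $j$. Thus $\Phi^j$ is trivial in $\Out(F/F_0)$, and $pk$ divides $j$. Now $\Psi\Phi^{-j/p}$ has finite order and acts trivially on $H_1(F;\ZZ/3)$, so it is trivial. By Lemma~\ref{lem:restriction}, $\alpha$ is inner.
\end{proof}

\subsection{From vertex groups to the whole group}

\begin{lemma}\label{lem:twists}
In Proposition~\ref{prop:sequence}, suppose that each $F_i=C_i\cap F$ is finitely generated. Then some finite-index subgroup of $\Out(M)$ meets $W$ in a group of type F.
\end{lemma}

\begin{proof}
We first define normal subgroups $R_i$ of $C_i$. If $F_i$ is cyclic, put $R_i=C_i$. This group is finitely generated and virtually abelian.

If $F_i$ is non-abelian, let $R_i$ be its centraliser in $C_i=C_{M_v}(L)$. Both $R_i$ and $L$ centralise $F_i$, so they meet $F$ trivially and are cyclic. Thus $1\ne L\le R_i$, and $F_i$ embeds with finite index in $C_i/R_i$. The projection $K_i$ of $K$ to $C_i$ is solvable and normalised by $F_i$. Hence $[K_i,F_i]\le K_i\cap F_i=1$, that is, $K_i\le R_i$.

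It follows that $W$ maps onto a finite-index subgroup of $\prod C_i/R_i$, with finitely generated virtually abelian kernel. Each $C_i/R_i$ is finitely generated and virtually free. In particular, only finitely many primes occur as orders of elements of $W$. By Lemma~\ref{lem:torsion}, some finite-index subgroup of $\Out(M)$ meets $W$ in a torsion-free group $W_0$.

Each $C_i/R_i$ acts cocompactly on a tree, with finite stabilisers and no inversions \cite{KPS}. The group $W_0$ acts cocompactly on the product of these trees. Its cell stabilisers are finitely generated, torsion free and virtually abelian, so they are of type F by Bieberbach's theorem. Hence $W_0$ is of type F.
\end{proof}

\begin{cor}\label{cor:combination}
In the setting of Section~\ref{sec:setting}, suppose that each vertex $v$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $M_v$ is fibred and satisfies $(\star)$;
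\item[(ii)] $\rho_v(\Gamma)$ is finite, and $M_e$ is its own normaliser in $M_v$ for every $e\in E_v$.
\end{enumerate}
Then $\Mc_\lambda(M,\calh)$ is of type VF.
\end{cor}

\begin{proof}
The group $\rho_v(\oFr)=\Mc_\lambda(M_v,\calh_v\cup\call_v)$ is of type VF in case (i), and is finite in case (ii). Let $L\in\call_v$. In case (i), $C_{M_v}(L)\cap F$ is finitely generated by Lemma~\ref{lem:centraliser} applied to $M_v$. In case (ii), $L$ contains some $M_e$, so $C_{M_v}(L)\le Z(M_e)$ and $C_{M_v}(L)\cap F$ is cyclic. By Proposition~\ref{prop:sequence} and Lemmas~\ref{lem:twists} and~\ref{lem:VF}(1), the group $\oFr$ is of type VF. Apply Proposition~\ref{prop:reduction}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Polynomial growth}

\begin{prop}\label{prop:polynomial}
Polynomial free-by-cyclic groups satisfy $(\star)$.
\end{prop}

\begin{proof}
We use induction on the rank of $F$. By Proposition~\ref{prop:periodic}, we may assume that $M$ is not periodic. The splitting of Theorem~\ref{thm:tree} satisfies (T1) and (T2) for every $\calh$. Its vertex groups are fibred, and satisfy $(\star)$ by Proposition~\ref{prop:periodic} or by induction. Apply Corollary~\ref{cor:combination}.
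\end{proof}

\subsection{Exponential growth}

Suppose now that $M$ is not polynomial. Then $M$ is hyperbolic relative to a finite, possibly empty, family $\calp$ of non-cyclic polynomial fibred subgroups \cite{DL,Gho}. A subgroup is \emph{elementary} if it is cyclic or conjugate into a member of $\calp$. As $M$ is torsion free, each non-trivial elementary subgroup lies in a unique maximal one, and the latter is its own normaliser.

\begin{lemma}\label{lem:peripheral}
The group $\Aut(M)$ permutes the conjugacy classes of the members of $\calp$.
\end{lemma}

\begin{proof}
It suffices to show that any subgroup $P\le M$ that is isomorphic to a polynomial free-by-cyclic group is elementary. The conjugates of the members of $\calp$ are then the maximal non-cyclic subgroups of this kind.

We use induction on the rank of the given fibre of $P$. If $Z(P)\ne1$, then $P$ normalises the maximal elementary subgroup containing a non-trivial central element. Otherwise, Lemmas~\ref{lem:splitting} and~\ref{lem:BH} give a splitting of $P$ with infinite edge groups, whose vertex groups are elementary by induction. Adjacent vertex groups lie in the same maximal elementary subgroup, so all vertex groups do, and $P$ normalises this subgroup. In both cases $P$ is elementary.
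\end{proof}

We use the following description of the canonical JSJ tree, which we state for torsion-free groups.

\begin{thm}[{Guirardel--Levitt \cite[Sections~3.3 and~4]{GLsplit}}]\label{thm:GL}
Let $G$ be torsion free, one-ended, and hyperbolic relative to a finite family $\calp$ of infinite, finitely generated, proper subgroups. Let $\calh$ be a finite family of finitely generated subgroups. Let $O$ be the subgroup of $\Out(G,\calh^{(t)})$ that preserves the conjugacy class of each member of $\calp$. There is an $O$-invariant minimal acylindrical $G$-tree $T$, possibly a point, in which the members of $\calh$ are elliptic, with the following properties.
\begin{enumerate}
\item Edge groups are finitely generated. Each edge joins a vertex with maximal elementary stabiliser to a vertex with non-elementary stabiliser.
\item Let $\Gamma\le O$ be the subgroup acting trivially on $T/G$, and let $G_v$ be non-elementary. Either $G_v$ is the fundamental group of a compact hyperbolic surface and the incident edge groups are cyclic, or $\rho_v(\Gamma)$ is finite.
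\end{enumerate}
\end{thm}

The finite generation in (1) and the finiteness in (2) are Lemma~3.7 and Proposition~4.7 of \cite{GLsplit}. For acylindricity, see \cite[Proposition~6.1]{GLcyl}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fibre} and Proposition~\ref{prop:polynomial}, it remains to prove $(\star)$ when $M$ is not polynomial. Given $\calh$, take $T$ and $\Gamma$ from Theorem~\ref{thm:GL}. By Lemma~\ref{lem:peripheral}, $\Gamma$ has finite index in $\Out(M,\calh^{(t)})$.

The surface alternative does not occur. Indeed, such a group $M_v$ would be either $M$ or a vertex group of the cyclic splitting obtained by collapsing all edges with non-cyclic group. By Lemma~\ref{lem:splitting} it would be fibred, so its Euler characteristic would vanish. Thus $\rho_v(\Gamma)$ is finite whenever $M_v$ is non-elementary. If $T$ is a point, then $\Gamma$ is finite and we are done.

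Otherwise, let $e$ be an edge with ends $v$ and $w$, where $M_w$ is maximal elementary. The group $M_w$ is conjugate to a member of $\calp$, or is cyclic and not contained in $F$ (Lemma~\ref{lem:splitting}). So it is fibred and polynomial, and $w$ satisfies (i) of Corollary~\ref{cor:combination} by Proposition~\ref{prop:polynomial}. An element of $M_v$ that normalises $M_e$ also normalises $M_w$, so it lies in $M_v\cap M_w=M_e$. Hence $v$ satisfies (ii).

For the same reason, an automorphism that fixes $e$ and is inner on $M_v$ is inner on $M_e$. So $\rho_e(\Gamma)$ is finite, and (T1) holds. Finally, (T2) holds because the members of $\calh$ are elliptic. Corollary~\ref{cor:combination} completes the proof.
\end{proof}

\end{document}
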